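# Invariant amenable subalgebras of crossed products: a proof without boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a discrete group Γ act on a tracial von Neumann algebra A, preserving the trace. We give a short proof that every amenable Γ-invariant subalgebra of A ⋊ Γ lies in A ⋊ Rad(Γ), and that the same holds almost surely for invariant random subalgebras. This is the main theorem of Zhou, in the stronger form due to Amrutam and Jiang. The proof consists of a Cauchy–Schwarz estimate and an induction on variances. It uses no boundary theory, either directly or through a quoted result.

## 1. Results and earlier proofs

Let Γ be a discrete group acting by trace-preserving automorphisms on a von Neumann algebra A with a faithful normal tracial state. Let M = A ⋊ Γ, with canonical unitaries $u_g$ and canonical trace τ. Subalgebras are unital von Neumann subalgebras, and Γ acts on them by $N\mapsto u_gNu_g^*$. The amenable radical Rad(Γ) is the largest amenable normal subgroup of Γ.

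**Theorem 1.** *Every amenable Γ-invariant subalgebra N ⊂ M is contained in A ⋊ Rad(Γ).*

**Theorem 2.** *Suppose that Γ is countable and A has separable predual. Let μ be a Γ-invariant Borel probability measure on the space of subalgebras of M, with the Effros–Maréchal topology. If μ-almost every N is amenable, then μ-almost every N is contained in A ⋊ Rad(Γ).*

In particular, if Rad(Γ) is trivial and the subalgebras contain A, then N = A in Theorem 1 and $\mu=\delta_A$ in Theorem 2.

### Earlier proofs

Amrutam, Hartman and Oppelmayer [AHO] proved both theorems for A = ℂ. This extended the theorem of Bader, Duchesne and Lécureux [BDL] on amenable invariant random subgroups, in the case of countable groups. Zhou [Z, Theorems A and B] proved both theorems for A amenable and A ⊂ N, using noncommutative topological boundaries. In the appendix to [Z], Amrutam and Jiang removed these two hypotheses. They give two proofs of Theorem 1 [Z, Theorem F] and indicate how the method of [AHO] then gives Theorem 2.

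The simplest earlier proof known to me is their second one. It is also the argument adapted in the recent paper [ADJS, §5]. It has four ingredients:

1. a hypertrace for N extending τ;
2. the Furstenberg boundary $\partial_F\Gamma$, whose minimality and strong proximality allow one to choose the hypertrace to be any prescribed point mass on $C(\partial_F\Gamma)$;
3. a multiplicative-domain and Cauchy–Schwarz computation, showing that N is supported on the stabilizer of that point;
4. Furman's theorem [Fu] that Rad(Γ) is the kernel of the action on $\partial_F\Gamma$.

For the random version, [AHO] and [Z] also use metrizable boundaries, a semicontinuous map into a space of compact convex sets, and a lemma from [BDL] about invariant measures on that space. For A = ℂ, Fima, Oppelmayer and Tao [FOT, §4] recently gave another route. They reduce to the theorem that traces on $C_r^*(\Gamma)$ are supported on Rad(Γ) [BKKO, Theorem 4.1], which is itself proved with the Furstenberg boundary.

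### What is new

The contribution is the proof. We keep ingredient 1, shorten ingredient 3 to a single identity, and remove ingredients 2 and 4.

In the earlier proofs, amenability of a subgroup ultimately comes from Furman's theorem. Here we construct the invariant mean. Take *any* hypertrace extending τ and restrict it to a mean m on Γ. In the setting of Theorem 1, we show that the convolution powers $m_n$ of m satisfy

$$
|m_n(f-s\cdot f)|\le \frac{2\,\|f\|_\infty}{\|E_N(y)\|_2\,\sqrt n}
\tag{1}
$$

for every bounded real function f on Γ and every contraction $y\in Au_s$ with $E_N(y)\neq0$. Any cluster point of $(m_n)$ is therefore invariant under every s in the Fourier support of N. To my knowledge, both this argument and estimate (1) are new.

The inequality behind (1) is linear in m, so Theorem 2 follows by averaging it. This needs no space of convex sets and no measurable selection.

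## 2. Conventions

We use the following textbook facts [BO, §§1.5–1.6].

- For a subalgebra N ⊂ M, the τ-preserving conditional expectation $E_N:M\to N$ is unital and completely positive (ucp). It is the restriction of the orthogonal projection $L^2(M)\to L^2(N)$.
- Amenability of N means injectivity: every ucp map from a unital C\*-subalgebra of B(H) into N extends to a ucp map B(H) → N.
- A ucp projection onto N is N-bimodular (Tomiyama).

Write $\ell^\infty$ for the space of bounded **real** functions on Γ, with $(s\cdot f)(g)=f(s^{-1}g)$. A *mean* is a positive unital linear functional on $\ell^\infty$.

We have $H:=L^2(M)=\bigoplus_{g\in\Gamma} H_g$, where $H_g$ is the closure of $Au_g$. Let $f\in\ell^\infty$ act on $H_g$ as the scalar f(g). An element $y\in Au_s$ maps $H_g$ into $H_{sg}$, so

$$
yf=(s\cdot f)\,y\qquad (y\in Au_s,\ f\in\ell^\infty).
\tag{2}
$$

## 3. Proof of Theorem 1

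**Lemma 3.** *For every amenable subalgebra N ⊂ M there is a mean m such that*

$$
\|E_N(y)\|_2^2\,(\alpha-\beta)^2\le 2\,m\big((f-\alpha)^2+(s\cdot f-\beta)^2\big)
\tag{3}
$$

*for all s ∈ Γ, all contractions $y\in Au_s$, all $f\in\ell^\infty$ and all α, β ∈ ℝ.*

*Proof.* Extend $E_N$ to a ucp map Φ: B(H) → N and put φ = τ∘Φ. The state φ extends τ. Since Φ is N-bimodular, φ is a hypertrace: φ(xT) = φ(Tx) for x ∈ N and T ∈ B(H). Let m be the restriction of φ to $\ell^\infty$.

Put $x=E_N(y)^*$ and $\delta=\|x\|_2$, so that τ(xy) = δ². By (2),

$$
(\beta-\alpha)\,y=y\,(f-\alpha)-(s\cdot f-\beta)\,y .
$$

Multiply on the left by x, apply φ, and use the hypertrace property in the last term:

$$
(\beta-\alpha)\,\delta^2=\varphi\big(xy\,(f-\alpha)\big)-\varphi\big((s\cdot f-\beta)\,yx\big).
$$

Since φ extends τ and $\|xy\|_2,\|yx\|_2\le\delta$, Cauchy–Schwarz gives

$$
|\alpha-\beta|\,\delta^2\le \delta\, m\big((f-\alpha)^2\big)^{1/2}+\delta\, m\big((s\cdot f-\beta)^2\big)^{1/2}.
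$$

If δ = 0, then (3) is trivial. Otherwise divide by δ, square, and use $(a+b)^2\le2(a^2+b^2)$. ∎

**Lemma 4.** *Let s ∈ Γ. Suppose that there are a mean m and a constant c > 0 such that*

$$
c\,(\alpha-\beta)^2\le m\big((f-\alpha)^2+(t\cdot f-\beta)^2\big)
\tag{4}
$$

*for every conjugate t of s, all $f\in\ell^\infty$ and all α, β ∈ ℝ. Then s ∈ Rad(Γ).*

*Proof.* Define $P:\ell^\infty\to\ell^\infty$ by $(Pf)(g)=m(g^{-1}\cdot f)$. This operator is positive and unital, and it commutes with the action of Γ.

Fix g ∈ Γ. Apply (4) to the function $g^{-1}\cdot f$, with $t=g^{-1}sg$, $\alpha=(Pf)(g)$ and $\beta=(P(s\cdot f))(g)$. The right side of (4) is then a sum of two variances, equal to $P\big(f^2+(s\cdot f)^2\big)(g)-\alpha^2-\beta^2$. Hence, pointwise on Γ,

$$
(Pf)^2+(s\cdot Pf)^2+c\,(Pf-s\cdot Pf)^2\le P\big(f^2+(s\cdot f)^2\big).
\tag{5}
$$

Put

$$
q_n=(P^nf)^2+(s\cdot P^nf)^2,\qquad d_n=P^n(f-s\cdot f).
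$$

Applied to $P^nf$, inequality (5) reads $q_{n+1}+c\,d_{n+1}^2\le Pq_n$. Also $d_{n+1}^2=(Pd_n)^2\le P(d_n^2)$, since variances are nonnegative. Therefore

$$
q_{n+1}+(n+1)\,c\,d_{n+1}^2\le P\big(q_n+n\,c\,d_n^2\big).
$$

By induction, $q_n+nc\,d_n^2\le 2\|f\|_\infty^2$ for all n ≥ 0. As $q_n\ge0$, we obtain

$$
\|P^n(f-s\cdot f)\|_\infty\le\sqrt{\frac{2}{cn}}\;\|f\|_\infty\qquad(n\ge1).
\tag{6}
$$

The linear subspace $V=\{f\in\ell^\infty:\|P^nf\|_\infty\to0\}$ is Γ-invariant. Let R be the kernel of the action of Γ on $\ell^\infty/V$. It is a normal subgroup, and s ∈ R by (6).

Let $m_\infty$ be a weak\* cluster point of the means $m_n(f)=(P^nf)(e)$. It vanishes on V, so it is R-invariant. A choice of right coset representatives gives a map r: Γ → R with r(hg) = h r(g) for h ∈ R. Then $F\mapsto m_\infty(F\circ r)$ is a left-invariant mean on R. Thus R is amenable, and s ∈ R ⊂ Rad(Γ). ∎

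*Proof of Theorem 1.* Let $y\in Au_s$ be a contraction with $\delta=\|E_N(y)\|_2>0$. For every g ∈ Γ, the contraction $u_gyu_g^*$ lies in $Au_{gsg^{-1}}$. Since N is invariant, $\|E_N(u_gyu_g^*)\|_2=\delta$. Lemma 3 therefore gives (4) with c = δ²/2, and Lemma 4 gives s ∈ Rad(Γ).

So N is orthogonal to $H_s$ for every s ∉ Rad(Γ). Every z ∈ N thus lies in $L^2(A\rtimes\mathrm{Rad}(\Gamma))$, which means that $z=E_{A\rtimes \mathrm{Rad}(\Gamma)}(z)\in A\rtimes\mathrm{Rad}(\Gamma)$. ∎

The means $m_n$ above are the convolution powers of m. Evaluating (6) at e with c = δ²/2 gives (1).

## 4. Proof of Theorem 2

The only property of the Effros–Maréchal topology that we need is that $N\mapsto\|E_N(y)\|_2$ is Borel for each y ∈ M. In fact it is continuous [HW, Corollary 2.12]. Put

$$
w(y)=\int\|E_N(y)\|_2^2\,d\mu(N).
$$

Since $\|E_N(u_gyu_g^*)\|_2=\|E_{u_g^*Nu_g}(y)\|_2$ and μ is invariant, we have $w(u_gyu_g^*)=w(y)$.

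Let Ω be a conull Borel set of amenable subalgebras. For each N ∈ Ω, choose a mean $m^N$ as in Lemma 3. The choice need not be measurable. By Hahn–Banach, integration against μ extends from the bounded Borel functions to a linear functional L on all bounded real functions on Ω, with L(F) ≤ sup F. This functional is positive and unital, so

$$
m(f)=L\big(N\mapsto m^N(f)\big)
$$

is a mean on Γ. Applying L to (3) gives

$$
w(y)\,(\alpha-\beta)^2\le 2\,m\big((f-\alpha)^2+(s\cdot f-\beta)^2\big)
$$

for all s ∈ Γ, all contractions $y\in Au_s$, and all f, α, β.

If w(y) > 0, apply this inequality to the conjugates $u_gyu_g^*$. We obtain (4) with c = w(y)/2, so s ∈ Rad(Γ) by Lemma 4. Consequently, for each s ∉ Rad(Γ) and each contraction a ∈ A, we have $E_N(au_s)=0$ for almost every N.

Let s range over Γ ∖ Rad(Γ), and let a range over a countable $\|\cdot\|_2$-dense subset of the unit ball of A. Outside a single null set, N is then orthogonal to $H_s$ for every s ∉ Rad(Γ). As before, this gives N ⊂ A ⋊ Rad(Γ). ∎

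## 5. Remarks

**Relative amenability.** Lemma 3 uses φ only on the algebra generated by M and $\ell^\infty$. This algebra lies in the basic construction $\langle M,e_A\rangle$, because $u_ge_Au_g^*$ is the projection onto $H_g$. Both theorems therefore hold, with the same proofs, when N is only amenable relative to A in the sense of [OP]. That condition says that $\langle M,e_A\rangle$ has an N-central state extending τ.

**Traces on the reduced group C\*-algebra.** Lemma 4 also reproves [BKKO, Theorem 4.1] without boundaries. Let σ be a tracial state on $C_r^*(\Gamma)$, and extend it to a state φ on $B(\ell^2\Gamma)$. For every conjugate t of s,

$$
(\beta-\alpha)\,\sigma(\lambda_s)=\varphi\big(\lambda_t(f-\alpha)\big)-\varphi\big((t\cdot f-\beta)\lambda_t\big).
$$

If $\sigma(\lambda_s)\ne0$, Cauchy–Schwarz gives (4) with $m=\varphi|_{\ell^\infty}$ and $c=|\sigma(\lambda_s)|^2/2$. Hence $\sigma(\lambda_s)=0$ for all s ∉ Rad(Γ).

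**Sources of the ideas.** Testing a hypertrace against functions on a Γ-space by Cauchy–Schwarz is the method of Boutonnet and Carderi [BC], [AHO] and the appendix to [Z]. Lemma 3 is a quantitative form of that step which does not require a point mass. The class function $g\mapsto\|E_N(u_g)\|_2^2$ is familiar from the character approach to invariant subalgebras [DJ]. Lemma 4 is in the spirit of the zero–two laws for Markov operators and convolution powers [OS, Fo]. Accumulating variances along a Markov semigroup is a classical device, used for example to prove reverse Poincaré inequalities [BGL, §4.7]. No result from these works is used in the proofs.
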